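\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\OC}{\mathcal{O}_C}
\renewcommand{\phi}{\varphi}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]

\title{Conormal Lie Algebras of Feigin--Odesskii Poisson Structures via Yoneda Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

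\maketitle

\begin{abstract}
We give a short proof of the theorem of Gorodetsky and Markarian that identifies conormal Lie algebras of Feigin--Odesskii Poisson structures with Lie algebras of traceless endomorphisms of vector bundles. By skew-symmetry, it is enough to differentiate the Poisson structure along certain special lines. On such a line its value on a fixed covector is a Yoneda product of two factors of degree at most one in the parameter, and the Leibniz rule produces the two terms of the commutator. The proof applies to stable bundles of any rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an elliptic curve $C$ over an algebraically closed field $k$ of characteristic $0$, and a stable vector bundle $V$ on $C$ of positive degree. A point $\langle\phi\rangle$ of the projective space $P=\mathbb{P}\Ext^1(V,\OC)$ is represented by a non-split extension
\begin{equation}\label{extension}
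\xymatrix{0\ar[r]&\OC\ar[r]^{i}&E\ar[r]^{p}&V\ar[r]&0}
\end{equation}
with class $\phi$. The space $P$ carries the Feigin--Odesskii Poisson structure $\pi$, whose behaviour at $\langle\phi\rangle$ is governed by the bundle $E$. In particular, the conormal Lie algebra of $\pi$ at this point, which is the linear part of $\pi$ transverse to the symplectic leaf, is isomorphic to the Lie algebra $\End(E)_0$ of traceless endomorphisms of $E$.

These Poisson structures go back to B.~Feigin and A.~Odesskii \cite{FO} and to A.~Polishchuk \cite{Pol}. In \cite[Section 2.1]{HP} Z.~Hua and Polishchuk expressed $\pi$ as a triple Massey product and computed its rank in terms of $\dim\End(E)$. For a line bundle $V$ the conormal Lie algebras were found by N.~Markarian and Polishchuk \cite[Section 2.1]{MP1}, by a calculation with \v{C}ech cocycles over the dual numbers. The general case is the main result of L.~Gorodetsky and Markarian \cite[Theorem 2]{GM}, and it is applied to compatible Poisson brackets in \cite{MP2}. The proof in \cite{GM} deforms the filtered bundle $E$ over the dual numbers, realizes $\pi$ as a differential of a spectral sequence for the deformed bundle, compares the second page with a derived direct image by d\'ecalage, and then applies an intrinsic derivative functor defined on a derived category. Both \cite{MP1} and \cite{GM} also indicate, without carrying it out, an approach through a symplectic groupoid.

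Here we prove the general case (Theorem \ref{thm_main}) from the Serre duality and the exact sequences of $\Hom$ and $\Ext^1$ on $C$. The earlier proofs differentiate $\pi$ in an arbitrary direction, and to do this they work with a deformation of $E$. Our observation is that arbitrary directions are not needed. Covectors on $P$ are sections of $V$, and by skew-symmetry it is enough to find the bracket of two sections $s,t$ modulo $s$. For this one only has to move $\phi$ inside the hyperplane $s^\perp$. Then $s$ and its cokernel $Q$ stay fixed, and $\pi_\phi(s)$ is the product of an element of $\Ext^1(Q,\OC)$ and an element of $\Hom(V,Q)$, both of which can be chosen linearly in $\phi$. Differentiating this product takes two lines.

Several ingredients are borrowed. The map $a\mapsto pai$ which gives the isomorphism, and the idea of differentiating a Massey product along a line in $P$, are taken from \cite{MP1}. The description of $\Ker(\pi_\phi)$ as a vector space follows \cite[Proposition 2.3]{HP} and \cite{MP1}. Computing a triple Massey product through the cone of the middle arrow is the classical fiber-cofiber description of a Toda bracket, see \cite[Section 3]{CF}. We prove these facts in the form in which we use them. The only property of $\pi$ that we quote is the one presupposed by the theorem, namely that it is a Poisson structure.

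Section \ref{section_preliminaries} recalls the standard rules for extension classes and the Serre duality. In Section \ref{section_FO} we recall the definition of $\pi$, find its kernel, and write $\pi_\phi(s)$ as a product. Section \ref{section_conormal} contains the definition of conormal Lie algebras and the proof of Theorem \ref{thm_main}.

\section{Preliminaries}\label{section_preliminaries}

We keep the notation $k$, $C$, $V$, $P$ of the introduction and adopt the following conventions.
\begin{itemize}
\item All sheaves are coherent sheaves on $C$.
\item Compositions of morphisms, and Yoneda products of morphisms with extension classes, are written by juxtaposition from right to left. They are bilinear and associative.
\item We write $\langle\phi\rangle$ both for the line spanned by $\phi$ and for the corresponding point of $P$.
\end{itemize}
Stability of $V$ and positivity of its degree are used only through their standard consequences
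\[
\End(V)=k,\qquad \Hom(V,\OC)=0.
\]

\subsection{Extension classes}

We use the following textbook facts, see \cite[Chapter III]{MacLane}. Let $e\in\Ext^1(A'',A')$ be the class of a short exact sequence $0\to A'\xrightarrow{j}A\xrightarrow{r}A''\to0$. Then $je=0$ and $er=0$, and the connecting maps from $\Hom$ to $\Ext^1$ in both long exact sequences are given by the product with $e$. If $e'$ is the class of another sequence $0\to B'\to B\to B''\to 0$, then two maps $u\colon A'\to B'$ and $w\colon A''\to B''$ extend to a morphism of short exact sequences if and only if
\begin{equation}\label{naturality}
ue=e'w.
\end{equation}

\subsection{The Serre duality}

Choose a trivialization of $\omega_C$. For every vector bundle $F$ it gives a trace map $\tr\colon\Ext^1(F,F)\to k$, which is Serre dual to the inclusion of scalars into $\End(F)$. Thus the trace map is an isomorphism for $F=\OC$ and for $F=V$. The Serre duality between $\Ext^1(V,\OC)$ and $\Hom(\OC,V)$ is the perfect pairing
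\begin{equation}\label{Serre}
\langle\psi,s\rangle=\tr(\psi s)=\tr(s\psi).
\end{equation}
Consequently,
\begin{equation}\label{orthogonality}
\langle\psi,s\rangle=0\quad\Longleftrightarrow\quad \psi s=0\quad\Longleftrightarrow\quad s\psi=0.
\end{equation}
Orthogonal complements with respect to \eqref{Serre} are denoted by $\psi^\perp$ and $s^\perp$.

\section{Feigin--Odesskii Poisson structures}\label{section_FO}

\subsection{The definition}

Let $\phi\neq0$ be the class of the extension \eqref{extension}. The choice of $\phi$ in the line $\langle\phi\rangle$ gives identifications
\[
T_\phi P=\Ext^1(V,\OC)/\langle\phi\rangle,\qquad T^*_\phi P=\phi^\perp\subset\Hom(\OC,V).
\]
Take $s\in\phi^\perp$. Since $s\phi=0$, there is a map $f\colon E\to V$ with $fi=s$. It is unique up to a multiple of $p$, so $\phi f\in\Ext^1(E,\OC)$ depends only on $s$. Moreover, $(\phi f)i=\phi s=0$. Hence the exact sequence
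\begin{equation}\label{ext_sequence}
0\to\Ext^1(V,\OC)/\langle\phi\rangle\xrightarrow{-\circ p}\Ext^1(E,\OC)\xrightarrow{-\circ i}\Ext^1(\OC,\OC)
\end{equation}
shows that the following definition makes sense.

\begin{Definition}\label{definition_FO}
The Feigin--Odesskii Poisson structure at $\langle\phi\rangle$ is the map $\pi_\phi\colon T^*_\phi P\to T_\phi P$ determined by
\begin{equation}\label{FO}
\pi_\phi(s)\,p=\phi f\qquad\text{for any } f\colon E\to V \text{ with } fi=s.
\end{equation}
\end{Definition}

This is the triple Massey product $MP(\phi,s,\phi)$, as written in the proof of \cite[Lemma 2.1]{HP}. The maps $\pi_\phi$ form a Poisson structure $\pi$ on $P$ \cite{Pol,HP}. We will use only that $\pi\colon T^*P\to TP$ is a skew-symmetric morphism of vector bundles. A different sign convention or trivialization of $\omega_C$ multiplies $\pi$, and hence all conormal Lie brackets, by a non-zero constant. This does not change the isomorphism class of a Lie algebra.

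Although the proof does not need it, let us check that $\pi_\phi$ is also the map used in \cite{GM}. That map is the differential $d_2$ of the spectral sequence of the filtered sheaf
\[
\sEnd(E)\supset\{a\mid pai=0\}\supset i\,\sHom(V,\OC)\,p.
\]
By the definition of $d_2$, one chooses local endomorphisms $a_j$ of $E$ on an affine cover with $pa_ji=s$ and $a_l-a_j=i\nu_{jl}p$, and $d_2(s)$ is the class of $(\nu_{jl})$. The maps $pa_j$ glue to a map $f$ with $fi=s$, and the connecting homomorphism sends $f$ to the class of $(\nu_{jl}p)$. So $d_2$ satisfies \eqref{FO}, up to a sign fixed by conventions.

\subsection{The kernel}

Consider the linear map
\[
\sigma\colon\End(E)\to\Hom(\OC,V),\qquad \sigma(a)=pai.
\]

\begin{Proposition}\label{proposition_kernel}
The map $\sigma$ restricts to an isomorphism of vector spaces $\End(E)_0\to\Ker(\pi_\phi)$.
\end{Proposition}

\begin{proof}
By \eqref{ext_sequence} and \eqref{FO}, $\Ker(\pi_\phi)$ consists of the sections $fi$, where $f\colon E\to V$ satisfies $\phi f=0$. This condition says that $f=pa$ for some $a\in\End(E)$. So the image of $\sigma$ is $\Ker(\pi_\phi)$.

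Suppose that $pai=0$. Then $pa=\lambda p$ with $\lambda\in\End(V)=k$, so $a-\lambda\Id=ig$ for some $g\colon E\to\OC$. The scalar $gi$ is zero because \eqref{extension} does not split. Hence $g$ comes from $\Hom(V,\OC)=0$, and $a=\lambda\Id$. Thus $\Ker(\sigma)=k\cdot\Id$, which is a complement to $\End(E)_0$ in characteristic $0$.
\end{proof}

\subsection{A product formula}

A non-zero section $s$ of $V$ is injective as a map of sheaves, so it gives an exact sequence
\begin{equation}\label{cokernel}
\xymatrix{0\ar[r]&\OC\ar[r]^{s}&V\ar[r]^{q}&Q\ar[r]&0.}
\end{equation}
Denote its class by $\delta\in\Ext^1(Q,\OC)$. The sheaf $Q$ is allowed to have torsion.

\begin{Proposition}\label{proposition_product}
Every non-zero $\phi\in s^\perp$ can be written as
\[
\phi=\delta x=yq,\qquad\text{where } x\in\Hom(V,Q),\quad y\in\Ext^1(Q,\OC).
\]
For any such $x$ and $y$ one has $\pi_\phi(s)=yx \bmod \langle\phi\rangle$.
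\end{Proposition}

\begin{proof}
By \eqref{orthogonality}, $s\phi=0$ and $\phi s=0$, so the two long exact sequences of \eqref{cokernel} provide $x$ and $y$. By \eqref{naturality}, the equality $\phi=\delta x$ gives a morphism $(\Id,f,x)$ from \eqref{extension} to \eqref{cokernel}. Then $fi=s$ and $\phi f=yqf=yxp$, and we conclude by \eqref{FO}.
\end{proof}

\section{Conormal Lie algebras}\label{section_conormal}

\subsection{The conormal bracket}

Let $\pi\colon T^*X\to TX$ be a Poisson structure on a smooth variety $X$, and let $z\in X$. We recall the following notion, see \cite{Weinstein}.

\begin{Definition}
The conormal Lie algebra at $z$ is the space $\Ker(\pi_z)$ with the bracket $[d_zg,d_zh]_\pi=d_z\{g,h\}$. Here $g,h$ are functions near $z$ with $d_zg,d_zh\in\Ker(\pi_z)$, and $\{g,h\}=\langle\pi(dg),dh\rangle$.
\end{Definition}

The bracket can be computed along curves. Let $\gamma\colon\mathbb{A}^1\to X$ be a morphism with $\gamma(0)=z$ and $\gamma'(0)=v$. Extend $s,t\in\Ker(\pi_z)$ in any way to sections $s_\tau,t_\tau$ of $\gamma^*T^*X$ near $\tau=0$. Then
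\begin{equation}\label{bracket}
\langle v,[s,t]_\pi\rangle=\frac{d}{d\tau}\Big|_{\tau=0}\langle\pi_{\gamma(\tau)}(s_\tau),t_\tau\rangle.
\end{equation}
Indeed, write $\pi$ as a skew-symmetric matrix $\Pi$ in a local frame and apply the Leibniz rule. The terms with derivatives of $s_\tau$ and $t_\tau$ vanish since $\Pi(z)$ kills $t$ and $s$. So the right-hand side equals $\langle v(\Pi)s,t\rangle$ for all extensions, and for the extensions given by $dg$ and $dh$ it equals the left-hand side. The expression $\langle v(\Pi)s,t\rangle$ is the intrinsic derivative of $\pi$, by which the bracket is defined in \cite{GM}.

\subsection{The case of Feigin--Odesskii Poisson structures}

\begin{Theorem}\label{thm_main}
Let $V$ be a stable vector bundle of positive degree on $C$, and let $\langle\phi\rangle\in P$ be the point given by a non-split extension \eqref{extension}. Then $\sigma(a)=pai$ is an isomorphism of Lie algebras from $\End(E)_0$ to the conormal Lie algebra of the Feigin--Odesskii Poisson structure at $\langle\phi\rangle$.
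\end{Theorem}

In view of Proposition \ref{proposition_kernel}, we only have to compare the brackets. Fix a non-zero $a\in\End(E)_0$, and let $Q$, $q$, $\delta$ be attached to the non-zero section $s=pai$ as in \eqref{cokernel}. The first lemma says that $a$ singles out a choice of the factors in Proposition \ref{proposition_product}.

\begin{Lemma}\label{lemma_factors}
There are $x\in\Hom(V,Q)$ and $y\in\Ext^1(Q,\OC)$ such that
\[
\phi=\delta x=yq,\qquad yx=0,\qquad xp=qpa,\qquad iy=-ai\delta.
\]
\end{Lemma}

\begin{proof}
Since $qpai=qs=0$, there is a map $x$ with $xp=qpa$. Consider the diagram
\[
\xymatrix@C=3.5em@R=2.8em{
0\ar[r]&\OC\ar[r]^{i}\ar@<-.5ex>[d]_{\binom10}\ar@<.5ex>[d]^{\binom01}
 &E\ar[r]^{p}\ar@<-.5ex>[d]_{\Id}\ar@<.5ex>[d]^{a}
 &V\ar[r]\ar@<-.5ex>[d]_{q}\ar@<.5ex>[d]^{x}&0\\
0\ar[r]&\OC^{\oplus2}\ar[r]^{(i,\,ai)}\ar[d]_{(0,\,1)}
 &E\ar[r]^{qp}\ar[d]_{p}&Q\ar[r]\ar[d]_{\Id}&0\\
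0\ar[r]&\OC\ar[r]^{s}&V\ar[r]^{q}&Q\ar[r]&0.
}
\]
The middle row is exact because its quotient by $\OC\xrightarrow{\sim}i(\OC)$ is the bottom row. The lower vertical arrows form a morphism of short exact sequences. By \eqref{naturality}, the class of the middle row is therefore $\binom{y}{\delta}$ for some $y\in\Ext^1(Q,\OC)$. This class is killed by $(i,ai)$, that is, $iy+ai\delta=0$. The upper vertical arrows form two morphisms of short exact sequences, the left one and the right one. For them \eqref{naturality} reads
\[
\binom{\phi}{0}=\binom{y}{\delta}q,\qquad \binom{0}{\phi}=\binom{y}{\delta}x,
\]
which gives the remaining equalities.
\end{proof}

\begin{Lemma}\label{lemma_hyperplane}
For all $b\in\End(E)_0$ and $\psi\in s^\perp$ one has
\[
\langle\psi,[\sigma(a),\sigma(b)]_\pi\rangle=\langle\psi,\sigma(ab-ba)\rangle.
\]
\end{Lemma}

\begin{proof}
Both sides vanish for $\psi\in\langle\phi\rangle$, so let $\psi\notin\langle\phi\rangle$. Take $x,y$ from Lemma \ref{lemma_factors}, and write $\psi=\delta x'=y'q$ by Proposition \ref{proposition_product}. The line
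\[
\phi_\tau=\phi+\tau\psi=\delta(x+\tau x')=(y+\tau y')q
\]
lies in $s^\perp$, so $s$ is a covector at each point $\langle\phi_\tau\rangle$. Proposition \ref{proposition_product} and the equality $yx=0$ give
\[
\pi_{\phi_\tau}(s)=(y+\tau y')(x+\tau x')=\tau(y'x+yx')+\tau^2y'x' \mod\langle\phi_\tau\rangle.
\]
Apply \eqref{bracket} to $\gamma(\tau)=\langle\phi_\tau\rangle$, with $s_\tau=s$ and with any extension $t_\tau\in\phi_\tau^\perp$ of $t=pbi$. We obtain
\[
\langle\psi,[s,t]_\pi\rangle=\langle y'x,t\rangle+\langle yx',t\rangle.
\]
Now use the two forms of the pairing \eqref{Serre} and the last two equalities of Lemma \ref{lemma_factors}:
\begin{align*}
\langle y'x,t\rangle&=\tr(y'\,xp\,bi)=\tr(y'q\,pabi)=\langle\psi,\sigma(ab)\rangle,\\
\langle yx',t\rangle&=\tr(pb\,iy\,x')=-\tr(pbai\,\delta x')=-\langle\psi,\sigma(ba)\rangle.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
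For $a,b\in\End(E)_0$ put
\[
\Delta(a,b)=[\sigma(a),\sigma(b)]_\pi-\sigma(ab-ba)\in\Hom(\OC,V).
\]
The map $\Delta$ is bilinear and skew-symmetric, so it vanishes on linearly dependent pairs. Let $a,b$ be linearly independent. By Lemma \ref{lemma_hyperplane}, $\Delta(a,b)$ is orthogonal to $\sigma(a)^\perp$, so it is a multiple of $\sigma(a)$. For the same reason $\Delta(a,b)=-\Delta(b,a)$ is a multiple of $\sigma(b)$. But $\sigma(a)$ and $\sigma(b)$ are linearly independent by Proposition \ref{proposition_kernel}. Hence $\Delta(a,b)=0$.
\end{proof}

\end{document}
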